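\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wH}{\widetilde{\mathcal H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}

\begin{document}

\title{\Large\bf Leading terms and the Molev--Olshanski theorem
on centralizers for the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev and Olshanski proved that the limit centralizer algebra $A_m$
attached to the symmetric groups is the tensor product of a commutative
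algebra $A_0$ and a semigroup version of the degenerate affine Hecke
algebra. We give a short, self-contained proof. It rests on a weight
function on partial bijections for which the leading part of each
ordered monomial in the generators is supported on a single conjugacy
orbit, and no other orbits occur in the leading part of any element of
the centralizer. This yields a monomial basis directly, for all
$m\geq 0$ at once.
\end{abstract}

\section{Introduction}

Olshanski's centralizer construction \cite{O} recovers the Yangian of
$\mathfrak{gl}(m)$ from the centralizers of $\mathfrak{gl}(n-m)$ in
${\rm U}(\mathfrak{gl}(n))$ as $n\to\infty$. Its counterpart for the
symmetric groups $S(n)$ is due to Molev and Olshanski \cite{MO}. They
enlarge $S(n)$ to the semigroup $\Gamma(n)$ of partial bijections and
form a projective limit $A_m$ of the centralizers $A_m(n)$ of
$\Gamma(n-m)$ in $\C[\Gamma(n)]$. Their main theorem
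\cite[Theorem~5.18]{MO} gives a decomposition
\begin{equation}\label{main}
A_m\simeq A_0\otimes\wH_m
\end{equation}
together with defining relations for $\wH_m$. This algebra is a semigroup
version of the degenerate affine Hecke algebra of Drinfeld \cite{D} and
Lusztig \cite{L}.

The proof in \cite{MO} treats $A_0$ first and then $A_m$. In each case
it introduces an auxiliary family of elements, computes the kernel of
$A_m(n)\to A_m(n-1)$, shows that this map is injective below the top
degree, and deduces by induction on $n$ that the family is a basis.
Further changes of basis and a dimension estimate then lead to
\eqref{main}. Wan \cite{W} carried this approach over to wreath products,
and Devyatkova and Olshanski \cite{DO} applied both results to limits of
group algebras. We are not aware of a different proof.

For centralizers in the group algebra $\C[S(n)]$ there is a familiar
direct method: one filters by the number of moved points and compares
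products of Jucys--Murphy elements with orbit sums. See \cite{OV} and
\cite[\S2.1]{Kl} for the generators of these centralizers, and
Khovanov \cite{Kh} and Creedon \cite{C} for tensor product decompositions
resembling \eqref{main}. The difficulty with $A_m(n)$ is that it is not the
space of invariants of a group acting by conjugation. Its elements must also
commute with certain idempotents, and orbit sums usually do not.

The purpose of this note is to show that the direct method works once
the degree is replaced by a suitable \emph{weight}, which counts nonzero
entries of the matrix $\gamma-1$. Commutation with the idempotents forces
the terms of highest weight to be \emph{balanced}
(Lemma~\ref{lem:bal}), and the balanced orbit sums are, up to scalars,
exactly the leading parts of the ordered monomials in the generators.
So these monomials form a basis, and the theorem follows. The auxiliary
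bases, the study of the kernels, the induction on $n$, the dimension
estimates and the separate treatment of $A_0$ are no longer needed. The
only result we use without proof is the Coxeter presentation of $S(m)$.

The weight and Lemma~\ref{lem:bal} are the new ingredients. The
definitions, generators and relations come from \cite{MO}, as does the
spanning set in Lemma~\ref{lem:span}. Lemma~\ref{lem:orb} is a variant of
\cite[Proposition~5.5]{MO}. The balance condition appears in
\cite[Lemma~5.12]{MO}, and the proof of \cite[Lemma~5.13]{MO}, which
compares terms by degree and then by rank, is a precursor of the weight.

Section~\ref{sec:cc} recalls the construction and the generators.
In Section~\ref{sec:fin} we introduce the weight and obtain a basis of
$A_m(n)$. In Section~\ref{sec:lim} we pass to the limit and prove the
theorem.

\section{Semigroups and centralizer construction}\label{sec:cc}

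\subsection{The algebras $A_m$}

Put $\N_n=\{1,\dots,n\}$ and $\N_{mn}=\{m+1,\dots,n\}$ for
$0\leq m\leq n$. The semigroup $\Gamma(n)$ consists of the bijections
$\gamma:\dom\gamma\to\range\gamma$ between subsets of $\N_n$. The product
is $(\gamma\delta)(i)=\gamma(\delta(i))$, defined wherever the right-hand
side is. The inverse bijection is denoted by $\gamma^*$, so that
$(\gamma\delta)^*=\delta^*\gamma^*$. The matrix of $\gamma$ has $1$ in the
positions $(\gamma(i),i)$ and $0$ elsewhere. We say that $\gamma$
\emph{fixes} $i$ if $i\in\dom\gamma$ and $\gamma(i)=i$, and we regard
$\Gamma(m)$ as the part of $\Gamma(n)$ fixing every point of $\N_{mn}$.
Let $\Gamma_m(n)\subseteq\Gamma(n)$ and $S_m(n)\subseteq S(n)$ consist of
the elements fixing every point of $\N_m$.

Let $\ve_i$ be the identity map of $\N_n\setminus\{i\}$, and put
$\ve_T=\prod_{i\in T}\ve_i$. Then $\gamma=\sigma\ve_T$, where $T$ is the
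complement of $\dom\gamma$ and $\sigma$ is any permutation extending
$\gamma$. In particular, $\Gamma_m(n)$ is generated by $S_m(n)$ and the
$\ve_i$ with $i>m$.

Write $A(n)=\C[\Gamma(n)]$ and let $A_m(n)$ be the centralizer of
$\Gamma_m(n)$ in $A(n)$. The \emph{terms} of $a\in A(n)$ are the elements
of $\Gamma(n)$ having a nonzero coefficient in $a$. The \emph{degree} of
$\gamma\in\Gamma(n)$ is the number of points of $\N_n$ not fixed by
$\gamma$. Clearly $\deg\gamma\delta\leq\deg\gamma+\deg\delta$.

Deleting the last row and column of each matrix in $\Gamma(n)$ gives a
linear map $\theta_n:A(n)\to A(n-1)$. It is characterized by
\begin{equation}\label{theta}
\ve_n\,a\,\ve_n=\theta_n(a)\,\ve_n,
\end{equation}
because $b\mapsto b\,\ve_n$ is injective on $A(n-1)$. Hence $\theta_n$ is
multiplicative on the centralizer of $\ve_n$ and is the identity on
$A(n-1)$. For $n>m$ it therefore restricts to a homomorphism
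$A_m(n)\to A_m(n-1)$.

\begin{defin}
The algebra $A_m$ consists of the sequences $a=(a_n\mid n\geq m)$ such
that $a_n\in A_m(n)$, $\theta_{n+1}(a_{n+1})=a_n$, and the degrees of the
terms of $a_n$ are bounded independently of $n$. The operations are
componentwise.
\end{defin}

Constant sequences give an embedding $A(m)\subseteq A_m$. Any tail of a
sequence determines the whole sequence, so omitting the first $m$
components embeds $A_0$ in the center of $A_m$.

\subsection{Generators and relations}

For a sequence $I=(i_1,\dots,i_r)$ of distinct points of $\N_n$, let
$(I)\in S(n)$ be the cycle $i_1\to\dots\to i_r\to i_1$, and put
\[
t_I=(I)\,(1-\ve_{i_1})\cdots(1-\ve_{i_r}).
\]
We have $\sigma\ve_j\sigma^{-1}=\ve_{\sigma(j)}$ for $\sigma\in S(n)$. So
the cycle commutes with the product following it, and with $\ve_j$ for
$j\notin I$. Thus
\begin{equation}\label{t}
\sigma t_I\sigma^{-1}=t_{\sigma(I)},\qquad
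\ve_jt_I=t_I\ve_j\ \text{ for all }j,\qquad
t_I\ve_j=0\ \text{ for }j\in I.
\end{equation}
For $r\geq1$ and $1\leq k\leq m$ define
\[
\Delta^{(r)}_n=\sum_{I\text{ of length }r}t_I,
\qquad\qquad
u_{k|n}=\sum_{i=k+1}^n t_{(k,i)}.
\]
By \eqref{t}, $\Delta^{(r)}_n\in A_0(n)$ and
$u_{k|n}\in A_k(n)\subseteq A_m(n)$. Their terms have degrees at most $r$
and $2$, respectively. By \eqref{theta} and \eqref{t}, $\theta_n(t_I)$
equals $0$ if $n\in I$ and $t_I$ otherwise. As $n$ varies we therefore
obtain elements $\Delta^{(r)}\in A_0$ and $u_k\in A_m$.

Let $\wH_m\subseteq A_m$ be the subalgebra generated by $A(m)$ and
$u_1,\dots,u_m$, and write $s_k=(k,k+1)$.

\begin{prop}\label{prop:rel}
The generators $s_1,\dots,s_{m-1}$, $\ve_1,\dots,\ve_m$, $u_1,\dots,u_m$
of $\wH_m$ satisfy
\begin{gather}
s_k^2=1,\quad s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1},\quad
s_ks_l=s_ls_k\ \ (|k-l|>1),\label{r1}\\
\ve_k^2=\ve_k,\quad \ve_k\ve_l=\ve_l\ve_k,\quad
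s_k\ve_l=\ve_{s_k(l)}s_k,\quad
s_k\ve_k\ve_{k+1}=\ve_k\ve_{k+1},\label{r2}\\
s_ku_k=u_{k+1}s_k+(1-\ve_k)(1-\ve_{k+1}),\quad
s_ku_l=u_ls_k\ \ (l\neq k,k+1),\label{r3}\\
u_ku_l=u_lu_k,\quad \ve_lu_k=u_k\ve_l,\quad \ve_ku_k=0.\label{r4}
\end{gather}
\end{prop}

\begin{proof}
Relations \eqref{r1} and \eqref{r2} hold in $\Gamma(m)$. By \eqref{t},
conjugation by $s_k$ takes $u_{k|n}$ to $u_{k+1|n}+t_{(k+1,k)}$ and
preserves $u_{l|n}$ for $l\neq k,k+1$. This gives \eqref{r3}. If $k<l$,
then $u_{l|n}\in\C[\Gamma_k(n)]$ commutes with $u_{k|n}\in A_k(n)$. The
last two relations follow from \eqref{t}.
\end{proof}

\begin{rem}
The relation $s_k\ve_l=\ve_ls_k$ for $l\neq k,k+1$, contained in
\eqref{r2}, is used in \cite{MO} but is missing from the list displayed in
the arXiv version. It is listed in \cite{W}. It does not follow from the
others: for $m=3$ and a primitive cube root of unity $\omega$, the matrices
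\[
s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
s_2=\begin{pmatrix}0&\omega\\ \omega^{-1}&0\end{pmatrix},\quad
\ve_1=\ve_3=1-\ve_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad u_k=0
\]
satisfy all the other relations, while $s_2\ve_1\neq\ve_1s_2$.
\end{rem}

\section{The structure of the algebra $A_m(n)$}\label{sec:fin}

In this section the integers $0\leq m\leq n$ are fixed.

\subsection{The weight}

For $\gamma\in\Gamma(n)$ let $c_i(\gamma)$ be the number of nonzero
entries in the $i$-th column of the matrix $\gamma-1$:
\[
c_i(\gamma)=\begin{cases}
0&\text{if $\gamma$ fixes $i$},\\
1&\text{if $i\notin\dom\gamma$},\\
2&\text{if $i\in\dom\gamma$ and $\gamma(i)\neq i$}.
\end{cases}
\]

\begin{defin}
The \emph{weight} of $\gamma$ is
\[
w(\gamma)=\sum_{i\in\N_{mn}}\bigl(c_i(\gamma)+c_i(\gamma^*)\bigr).
\]
The \emph{leading part} of a nonzero $a\in A(n)$ is the sum of its terms
of highest weight, taken with their coefficients. We call $\gamma$
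\emph{balanced} if
$\dom\gamma\cap\N_{mn}=\range\gamma\cap\N_{mn}$.
\end{defin}

Let $J(\gamma)=J(\gamma^*)$ be the set of points of $\N_{mn}$ not fixed by
$\gamma$. Only these points contribute to $w(\gamma)$. Each contributes
$4$, $3$ or $2$ according as it lies in both, one or neither of
$\dom\gamma$ and $\range\gamma$. The weight is preserved by
$\gamma\mapsto\gamma^*$ and by conjugation by $S_m(n)$.

\begin{lem}\label{lem:prod}
We have $w(\gamma_1\cdots\gamma_p)\leq w(\gamma_1)+\dots+w(\gamma_p)$. The
inequality is strict if two of the sets $J(\gamma_q)$ intersect.
\end{lem}

\begin{proof}
If $\delta$ fixes $i$, then $c_i(\gamma\delta)=c_i(\gamma)$. In the other
two cases $c_i(\gamma\delta)\leq c_i(\delta)$. Hence
\[
c_i(\gamma_1\cdots\gamma_p)\leq\max_q c_i(\gamma_q)\leq\sum_q c_i(\gamma_q),
\]
and the second inequality is strict if $i$ lies in two of the sets
$J(\gamma_q)$. Apply this also to $\gamma_p^*\cdots\gamma_1^*$ and sum
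over $i\in\N_{mn}$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:bal}
If $a\in A_m(n)$, then every term of $a$ of highest weight is balanced.
\end{lem}

\begin{proof}
Let $\gamma$ be such a term, and suppose that some $i>m$ lies in
$\range\gamma$ but not in $\dom\gamma$. No term of $\ve_ia$ has $i$ in its
range, so $\gamma$ is not a term of $\ve_ia=a\,\ve_i$. Since
$\gamma\ve_i=\gamma$, there must be another term $\delta$ of $a$ with
$\delta\ve_i=\gamma$. This $\delta$ is an extension of $\gamma$ to the
point $i$, and $\delta(i)\neq i$ because $i\in\range\gamma$. Thus
$J(\delta)=J(\gamma)$, no point contributes less to $w(\delta)$ than to
$w(\gamma)$, and $i$ contributes $4$ instead of $3$. So
$w(\delta)>w(\gamma)$, a contradiction. The case
$i\in\dom\gamma\setminus\range\gamma$ is excluded by the same argument for
$a^*$, where $*$ is extended linearly.
\end{proof}

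\subsection{A basis of $A_m(n)$}

\begin{defin}
A \emph{type} is a triple $\tau=(\gamma,k,\M)$, where
$\gamma\in\Gamma(m)$, $k=(k_1,\dots,k_m)$ is a tuple of nonnegative
integers with $k_j=0$ for $j\notin\dom\gamma$, and $\M=(M_1,\dots,M_p)$ is
a partition, possibly empty. We set
\[
|\tau|=\sum_jk_j+\sum_qM_q,\qquad
w(\tau)=4|\tau|-2\,\#\{q\mid M_q=1\},
\]
and
\[
X^\tau=\gamma\,u_1^{k_1}\cdots u_m^{k_m}\,
\Delta^{(M_1)}\cdots\Delta^{(M_p)}\in A_m.
\]
The component of $X^\tau$ in $A_m(n)$ is denoted by $X^\tau_n$.
\end{defin}

Put $z_I=(I)$ if the sequence $I$ has length at least $2$, and
$z_I=\ve_i$ if $I=(i)$. Given a type with $|\tau|\leq n-m$, choose
sequences $P_1,\dots,P_m,I_1,\dots,I_p$ of lengths
$k_1,\dots,k_m,M_1,\dots,M_p$ whose entries are $|\tau|$ distinct points
of $\N_{mn}$, and form the product
\begin{equation}\label{delta}
\gamma\,(1,P_1)\cdots(m,P_m)\,z_{I_1}\cdots z_{I_p}\in\Gamma(n).
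\end{equation}
Here $(j,P_j)$ is the cycle formed by $j$ followed by $P_j$; it equals $1$
if $k_j=0$. The group $S_m(n)$ permutes the choices transitively, so the
products \eqref{delta} form one orbit $O_\tau$ under conjugation by
$S_m(n)$.

\begin{lem}\label{lem:orb}
The set of balanced elements of $\Gamma(n)$ is the disjoint union of the
orbits $O_\tau$ with $|\tau|\leq n-m$. The elements of $O_\tau$ have
weight $w(\tau)$.
\end{lem}

\begin{proof}
Represent $\delta\in\Gamma(n)$ by the graph with arrows $i\to\delta(i)$.
The graph of \eqref{delta} has a path from $j$ through $P_j$ to
$\gamma(j)$ for each $j\in\N_m\cap\dom\gamma$. The rest of $\N_{mn}$
consists of a cycle of length $M_q$ for each $M_q\geq2$, an isolated point
for each $M_q=1$, and fixed points. So \eqref{delta} is balanced, has
weight $w(\tau)$, and determines $\tau$.

Conversely, let $\delta$ be balanced. Follow the arrows from a point
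$j\in\N_m\cap\dom\delta$. By balance the walk cannot stop in $\N_{mn}$,
and by injectivity it cannot repeat a point before returning to $\N_m$.
So it runs through a sequence $P_j$ of distinct points of $\N_{mn}$,
possibly empty, to a point $\gamma(j)\in\N_m$. By injectivity again,
different $j$ give disjoint $P_j$ and different $\gamma(j)$. Let $Q$ be
the set of points of $\N_{mn}\cap\range\delta$ lying in no $P_j$. The
preimage of a point of $Q$ is neither in $\N_m$ nor in any $P_j$, so by
balance it is in $Q$. Thus $\delta$ permutes $Q$. The remaining points of
$\N_{mn}$ are isolated, and the graph has the form described above.
\end{proof}

\begin{lem}\label{lem:lead}
If $|\tau|\leq n-m$, then the leading part of $X^\tau_n$ is a nonzero
multiple of $\sum_{\delta\in O_\tau}\delta$.
\end{lem}

\begin{proof}
We first check that
\begin{align*}
u_{j|n}&=\sum_{i>m}(j,i)+\text{terms of weight}<4,\\
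\Delta^{(r)}_n&=\sum_{I\subseteq\N_{mn}}z_I
+\text{terms of weight}<4r\qquad(r\geq2),\\
\Delta^{(1)}_n&=-\sum_{i>m}\ve_i+\text{terms of weight}<2,
\end{align*}
where $I$ has length $r$. For $j\leq m<i$, the four terms of
\[
t_{(j,i)}=(j,i)-(j,i)\,\ve_j-(j,i)\,\ve_i+\ve_j\ve_i
\]
have weights $4,3,3,2$, while for $i\leq m$ they have weight $0$. This
proves the first formula. The terms of $t_I$ are the elements $(I)\ve_T$
with $T\subseteq I$. Only points of $I\cap\N_{mn}$ contribute to their
weights, each at most $4$, and those in $T$ at most $3$. This proves the
second formula. The third is clear.

Now multiply out $X^\tau_n$. We have $w(\gamma)=0$, and the displayed
summands have weights $4$, $4r$ and $2$, which add up to $w(\tau)$ over
all the factors. By Lemma~\ref{lem:prod}, a product of terms has weight
less than $w(\tau)$ unless it uses only displayed summands and their
indices in $\N_{mn}$ are all distinct. Since
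\[
(j,i_l)\cdots(j,i_2)(j,i_1)=(j,i_1,i_2,\dots,i_l),
\]
the products of the latter kind are exactly the elements \eqref{delta},
one for each choice of the sequences. They all carry the same sign, and by
transitivity each element of $O_\tau$ arises equally often.
\end{proof}

\begin{prop}\label{prop:fin}
The elements $X^\tau_n$ with $|\tau|\leq n-m$ form a basis of $A_m(n)$.
If all terms of $a\in A_m(n)$ have weight at most $W$, then the expansion
of $a$ involves only types with $w(\tau)\leq W$.
\end{prop}

\begin{proof}
The leading parts of these elements are supported on disjoint orbits, so
the elements are linearly independent. Let $0\neq a\in A_m(n)$ have
highest weight $W'$. Its leading part is invariant under conjugation by
$S_m(n)$. By Lemmas~\ref{lem:bal} and~\ref{lem:orb}, it is a linear
combination of the sums over the orbits $O_\tau$ with $w(\tau)=W'$. By
Lemma~\ref{lem:lead}, subtracting a combination of the corresponding
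$X^\tau_n$ from $a$ leaves an element of $A_m(n)$ whose terms, if any,
have weight less than $W'$. Induction on $W'$ proves both claims.
\end{proof}

\section{The structure of the algebra $A_m$}\label{sec:lim}

\begin{prop}\label{prop:lim}
For every $m\geq0$ the elements $X^\tau$, where $\tau$ runs over all
types, form a basis of $A_m$.
\end{prop}

\begin{proof}
Linear independence follows from Proposition~\ref{prop:fin} with $n$
large. Let $a=(a_n)\in A_m$. Since $w(\delta)\leq4\deg\delta$, the weights
of the terms of all the $a_n$ have a common bound $W$. As
$|\tau|\leq w(\tau)$, there are finitely many types with $w(\tau)\leq W$,
and for each $n\geq m+W$ Proposition~\ref{prop:fin} gives a unique
expansion
\[
a_n=\sum_{w(\tau)\leq W}x_\tau(n)\,X^\tau_n,\qquad x_\tau(n)\in\C.
\]
Applying $\theta_{n+1}$ to the expansion of $a_{n+1}$ shows that
$x_\tau(n+1)=x_\tau(n)$. So $a=\sum_\tau x_\tau X^\tau$, where $x_\tau$ is
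this common value.
\end{proof}

For $m=0$ a type is just a partition, and we obtain the following.

\begin{cor}\label{cor:a0}
The products $\Delta^{(M_1)}\cdots\Delta^{(M_p)}$, indexed by all
partitions, form a basis of $A_0$. That is, $A_0$ is the polynomial
algebra in $\Delta^{(1)},\Delta^{(2)},\dots$\,.\qed
\end{cor}

Let $\K_m$ be the abstract unital algebra with generators
$s_1,\dots,s_{m-1}$, $\ve_1,\dots,\ve_m$, $u_1,\dots,u_m$ and defining
relations \eqref{r1}--\eqref{r4}. By Proposition~\ref{prop:rel} there is a
natural epimorphism $\pi:\K_m\to\wH_m$. Since \eqref{r1} is the Coxeter
presentation of $S(m)$, every $\sigma\in S(m)$ defines an element of
$\K_m$. For each $\gamma\in\Gamma(m)$ choose a factorization
$\gamma=\sigma\ve_T$, and let $\widehat\gamma$ be the same product taken
in $\K_m$. Then $\pi(\widehat\gamma)=\gamma$.

\begin{lem}\label{lem:span}
The algebra $\K_m$ is spanned by the elements
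\begin{equation}\label{words}
\widehat\gamma\,u_1^{k_1}\cdots u_m^{k_m},\qquad
\gamma\in\Gamma(m),\quad k_j=0\ \text{ for }j\notin\dom\gamma.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{r2}, the products $\sigma\ve_T$ span the subalgebra
$R\subseteq\K_m$ generated by the $s_k$ and $\ve_k$. Conjugating the last
relation in \eqref{r2} gives $(i,j)\,\ve_i\ve_j=\ve_i\ve_j$ for all
$i\neq j$. Hence $\rho\,\ve_T=\ve_T$ for every permutation $\rho$ of $T$,
so $\sigma\ve_T$ depends only on the restriction of $\sigma$ to
$\N_m\setminus T$. Thus the $\widehat\gamma$ span $R$.

Put $V=R+Ru_1+\dots+Ru_m$. By \eqref{r3} and \eqref{r4}, the products
$u_ls_k$ and $u_l\ve_k$ lie in $V$; for $u_ks_k$, multiply the first
relation in \eqref{r3} by $s_k$ on the left and on the right. Therefore
$VR\subseteq V$, and in particular $u_lR\subseteq V$. Since the $u_l$
commute, the span of all the products
$\widehat\gamma\,u_1^{k_1}\cdots u_m^{k_m}$ is a left ideal. It contains
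$1$, so it equals $\K_m$. Finally, if $j\notin\dom\gamma$, then
$\widehat\gamma\,u_j=\widehat\gamma\,\ve_ju_j=0$, so the products not
listed in \eqref{words} vanish.
\end{proof}

We can now prove the theorem of Molev and Olshanski.

\begin{thm}\label{thm:main}
Multiplication defines an algebra isomorphism
\[
A_0\otimes\wH_m\simeq A_m.
\]
The relations \eqref{r1}--\eqref{r4} are defining relations of $\wH_m$;
that is, $\pi:\K_m\to\wH_m$ is an isomorphism.
\end{thm}

\begin{proof}
The epimorphism $\pi$ takes the spanning family \eqref{words} to the
family of elements $X^{(\gamma,k,\emptyset)}$, which is linearly
independent by Proposition~\ref{prop:lim}. So $\pi$ is an isomorphism and
these elements form a basis of $\wH_m$. The multiplication map is a
homomorphism because $A_0$ is central in $A_m$, and it sends
\[
\Delta^{(M_1)}\cdots\Delta^{(M_p)}\otimes X^{(\gamma,k,\emptyset)}
\longmapsto X^{(\gamma,k,\M)}.
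\]
By Corollary~\ref{cor:a0} and Proposition~\ref{prop:lim}, it takes a basis
bijectively to a basis.
\end{proof}

The generation statements for finite $n$, found in \cite{O}, \cite{OV} and
\cite[Corollaries~5.19 and~5.21]{MO}, are recovered as well. Let $B_m(n)$
be the centralizer of $S_m(n)$ in $\C[S(n)]$.

\begin{cor}
The algebra $A_m(n)$ is generated by $A_0(n)$, $A(m)$ and
$u_{1|n},\dots,u_{m|n}$. The algebra $B_m(n)$ is generated by $B_0(n)$,
$S(m)$ and the Jucys--Murphy elements $\sum_{i=k+1}^n(k,i)$,
$1\leq k\leq m$.
\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{prop:fin}. Sending the
noninvertible elements of $\Gamma(n)$ to zero defines a homomorphism
$A(n)\to\C[S(n)]$. It maps $A_m(n)$ onto $B_m(n)$ for every $m$, since
$b\in B_m(n)$ is the image of $b\,(1-\ve_1)\cdots(1-\ve_n)\in A_m(n)$.
Applying it to the generators in the first claim gives the second.
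\end{proof}

\end{document}
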